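\documentclass[11pt]{amsart}
\usepackage{amsmath,amssymb,fullpage}

\newtheorem{mainthm}{Theorem}
\renewcommand{\themainthm}{\Alph{mainthm}}
\newtheorem{lemma}{Lemma}[section]
\newtheorem{proposition}[lemma]{Proposition}
\theoremstyle{definition}
\newtheorem{definition}[lemma]{Definition}

\DeclareMathOperator{\Gal}{Gal}
\DeclareMathOperator{\gal}{gal}
\DeclareMathOperator{\Add}{Add}
\DeclareMathOperator{\cf}{cf}
\DeclareMathOperator{\dom}{dom}
\newcommand{\rest}{\mathbin{\upharpoonright}}
\newcommand{\RK}{\le_{\mathrm{RK}}}

\title{The possible breaking points of the Galvin property}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
For a $\kappa$-complete ultrafilter $W$ on a measurable cardinal $\kappa$, let $\gal(W)$ be the least cardinal at which $W$ has the Galvin property. Gitik and Herpe proved that $\gal(W)=\kappa^{++}=2^\kappa$ is consistent. We determine all possible values. In ZFC, $\gal(W)$ is a regular cardinal $\mu$ such that $\kappa<\mu\le(2^\kappa)^+$ and $\nu^{<\kappa}<\mu$ for all $\nu<\mu$. Conversely, there is a model, with a prescribed value of $2^\kappa$, in which every such $\mu$ is attained, including the weakly inaccessible ones. In particular $\aleph_{\kappa^+}$ is never a breaking point, which answers a question of Gitik and Herpe.
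\end{abstract}

\maketitle

\section{Introduction}

Let $\kappa$ be a measurable cardinal. A \emph{measure} is a nonprincipal $\kappa$-complete ultrafilter on $\kappa$. For a measure $W$ and a cardinal $\theta\ge\kappa$, the Galvin property $\Gal(\kappa,W,\theta)$ says:
\begin{quote}
for every sequence $\langle X_\alpha:\alpha<\theta\rangle$ of members of $W$ there is $I\in[\theta]^\kappa$ with $\bigcap_{\alpha\in I}X_\alpha\in W$.
\end{quote}
This property persists when $\theta$ increases. The \emph{breaking point} $\gal(W)$ is the least $\theta\ge\kappa$ at which it holds. The final segments of $\kappa$ and the pigeonhole principle show that
\[
\kappa^+\le\gal(W)\le(2^\kappa)^+ .
\]
The largest value means that the Galvin property fails at $2^\kappa$.

\subsection*{Previous results}
Galvin proved that $\gal(U)=\kappa^+$ for every normal measure $U$ (see \cite{BHM}). Benhamou, Garti and Shelah \cite{BGS} forced a measure with $\gal(W)>\kappa^+$ from a supercompact cardinal. Benhamou and Gitik \cite{BGi} did so from a measurable cardinal. Benhamou and Goldberg \cite{BGo} asked whether the Galvin property can fail at $\kappa^+$ and hold at $2^\kappa$.

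The strongest result on intermediate values that we know of is the answer of Gitik and Herpe \cite{GH}. They assume GCH and an elementary embedding $j:V\to M$ with critical point $\kappa$, ${}^\kappa M\subseteq M$ and $(\kappa^{++})^M=\kappa^{++}$. They obtain a cofinality preserving extension with a measure $W$ such that
\[
\gal(W)=\kappa^{++}=2^\kappa .
\]
They also prove that a breaking point cannot have cofinality $\le\kappa$, and they ask whether $\aleph_{\kappa^+}$ can be one. Finally, they indicate without full proofs how to make a larger value of $2^\kappa$ a breaking point.

\subsection*{New results}
Call a cardinal $\mu$ \emph{admissible} if
\[
\mu\text{ is regular},\qquad \kappa<\mu\le(2^\kappa)^+,\qquad \nu^{<\kappa}<\mu\ \text{ for all }\nu<\mu .
\]

\begin{mainthm}\label{A}
For every measure $W$, the cardinal $\gal(W)$ is admissible.
\end{mainthm}

So the question about $\aleph_{\kappa^+}$ has a negative answer. Theorem~\ref{A} also corrects two of the generalizations sketched in \cite[\S3]{GH}: neither $\aleph_{\kappa^{++}}$ nor the successor of a cardinal of cofinality $<\kappa$ can be a breaking point. The main theorem of \cite{GH} is not affected.

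Our main result is that there are no other restrictions, and that all the values can occur together.

\begin{mainthm}\label{B}
Assume GCH. Let $\lambda$ be a cardinal with $\cf\lambda>\kappa$. Let $j:V\to M$ be elementary with critical point $\kappa$, ${}^\kappa M\subseteq M$ and $j(\kappa)>\lambda$. Then there is a cofinality preserving extension in which $\kappa$ is measurable, $2^\kappa=\lambda$, and the following are equivalent for every cardinal $\mu$.
\begin{enumerate}
\item $\mu=\gal(W)$ for some measure $W$.
\item $\mu=\gal(W)$ for $2^{2^\kappa}$ measures $W$ that extend the club filter.
\item $\mu$ is admissible.
\item $\mu$ is regular, $\kappa<\mu\le\lambda^+$, and $\mu$ is not the successor of a cardinal of cofinality $<\kappa$.
\end{enumerate}
If $\lambda\ge\kappa^{++}$, this extension also has measures $W_0,W_1$ whose Fubini product satisfies
\[
\gal(W_0)=\gal(W_1)=\kappa^{++}<\gal(W_0\otimes W_1).
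\]
\end{mainthm}

The theorem of \cite{GH} follows from the case $\mu=\lambda=\kappa^{++}$. Apart from GCH, the hypothesis of Theorem~\ref{B} holds whenever $\kappa$ is measurable and $2^\kappa=\lambda$, as the ultrapower by any measure shows. For $\lambda=\kappa^{++}$, the last assertion gives two measures that are not Tukey-top in the sense of \cite{BD} but whose product is.

The ultrafilter construction does not depend on how the measurability of $\kappa$ was preserved. Write $\Add(\kappa,\lambda)$ for the poset of partial functions $\lambda\times\kappa\to2$ of size $<\kappa$. Put $S^\mu_\kappa=\{\gamma<\mu:\cf\gamma=\kappa\}$. For $S\subseteq S^\mu_\kappa$, Ostaszewski's principle $\clubsuit(S)$ says that there are cofinal sets $L_\gamma\subseteq\gamma$ of order type $\kappa$, for $\gamma\in S$, such that every unbounded subset of $\mu$ includes some $L_\gamma$.

\begin{mainthm}\label{C}
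Suppose that $\kappa$ is measurable and $V=N[c]$, where $c$ is $N$-generic for $\Add(\kappa,\lambda)^N$ and $\lambda\ge\kappa$. Suppose that either
\begin{enumerate}
\item[(a)] $\mu=\nu^+$, where $\kappa\le\nu\le\lambda$ and $\nu^{<\kappa}=\nu$; or
\item[(b)] $\mu\in(\kappa,\lambda]$ is weakly inaccessible, and $N$ satisfies $\clubsuit(S^\mu_\kappa)$ and $(\forall\rho<\mu)\ \rho^\kappa<\mu$.
\end{enumerate}
Then for every normal measure $U$ there is a measure $W$ extending the club filter with $U\RK W$ and $\gal(W)=\mu$.
\end{mainthm}

\subsection*{Method and conventions}
Changing the values of a Cohen generic on the image side of an embedding is an idea of Woodin (see \cite{Cum}). It was used to refute the Galvin property in \cite{BGi} and \cite{GH}. We use it only to obtain normal measures $U_z$, for $z\subseteq\lambda$, such that each statement ``$X\in U_z$'' depends on just $\kappa$ coordinates of $z$. Our measures are obtained by gluing together limits of the $U_z$. The upper bounds then come from a refinement of Galvin's original argument.

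In forcing, $q\le p$ means that $q$ is stronger. We identify a generic filter of partial functions with its union. A poset is $\theta$-closed if descending sequences of length $<\theta$ have lower bounds. We write $U\RK W$ if $U=\{Y:\pi^{-1}[Y]\in W\}$ for some $\pi:\kappa\to\kappa$.

\section{The restrictions}

\begin{proof}[Proof of Theorem~\ref{A}]
Let $\mu=\gal(W)$. We already know that $\kappa<\mu\le(2^\kappa)^+$. Call an indexed family of members of $W$ \emph{bad} if the intersection over any $\kappa$ of its indices is not in $W$. There is a bad family with $\theta$ indices exactly when $\theta<\mu$.

Suppose that $\mu$ is singular, say $\mu=\sum_{\xi<\theta}\mu_\xi$ with $\theta<\mu$ and all $\mu_\xi<\mu$. Choose a bad family $\langle C_\xi:\xi<\theta\rangle$, and for each $\xi<\theta$ a bad family $\langle X^\xi_\alpha:\alpha<\mu_\xi\rangle$. Consider
\[
\langle C_\xi\cap X^\xi_\alpha:\xi<\theta,\ \alpha<\mu_\xi\rangle .
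\]
Since $\kappa$ is regular, a set of $\kappa$ indices $(\xi,\alpha)$ either has $\kappa$ different first coordinates or has $\kappa$ members with the same first coordinate. In both cases the corresponding intersection is not in $W$. So this is a bad family with $\mu$ indices, a contradiction.

Now let $\kappa\le\nu<\mu$, and let $\langle X_\alpha:\alpha<\nu\rangle$ be bad. For nonempty $s\in[\nu]^{<\kappa}$ put $X_s=\bigcap_{\alpha\in s}X_\alpha\in W$. Since $\kappa$ is a strong limit, the union of $\kappa$ distinct sets $s$ has size $\kappa$. Hence the family of all $X_s$ is bad, and $\nu^{<\kappa}<\mu$.
\end{proof}

\section{Cubes of normal measures}

\begin{definition}
A \emph{cube of dimension $\lambda$} consists of normal measures $U_z$, for $z\subseteq\lambda$, and sets $A_\alpha\subseteq\kappa$, for $\alpha<\lambda$, with the following properties.
\begin{enumerate}
\item $A_\alpha\in U_z$ if and only if $\alpha\in z$.
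\item Every $X\subseteq\kappa$ has a \emph{support}. This is a set $B\in[\lambda]^{\le\kappa}$ such that $X\in U_z\Leftrightarrow X\in U_{z'}$ whenever $z\cap B=z'\cap B$.
\end{enumerate}
\end{definition}

Any member of $[\lambda]^{\le\kappa}$ that includes a support of $X$ is a support of $X$. If $\nu\le\lambda$, restricting to $z\subseteq\nu$ gives a cube of dimension $\nu$, with supports $B\cap\nu$.

We need a form of Woodin's surgery argument.

\begin{lemma}\label{surgery}
Let $e:N\to N'$ be an elementary embedding of inner models with critical point $\kappa$, where $\kappa$ is inaccessible in $N$. Let $\mathbb Q=\Add(\kappa,\lambda)^N$. Assume that
\begin{enumerate}
\item[(i)] every element of $N'$ belongs to $e(x)$ for some $x\in N$ with $|x|^N\le\kappa$;
\item[(ii)] $N'$ contains every $\kappa$-sequence of ordinals.
\end{enumerate}
If $d$ is $N'$-generic for $e(\mathbb Q)$, then so is every $d':e(\lambda)\times e(\kappa)\to2$ that agrees with $d$ outside $e[\lambda]\times(\kappa+1)$.
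\end{lemma}

\begin{proof}
Let $\mathcal A\in N'$ be a maximal antichain of $e(\mathbb Q)$. By (i), $\mathcal A\in e(x)$ for a set $x\in N$ of at most $\kappa$ maximal antichains of $\mathbb Q$. By the $\kappa^+$-c.c.\ there is $B\in([\lambda]^{\le\kappa})^N$ such that all conditions in $\bigcup x$ have domain inside $B\times\kappa$. So all conditions in $\mathcal A$ have domain inside $e(B)\times e(\kappa)$.

Let $\Delta$ be the set of points of $e(B)\times e(\kappa)$ at which $d$ and $d'$ differ. Then $\Delta\subseteq e[B]\times(\kappa+1)$, so $\Delta\in N'$ by (ii). Flipping the values on $\Delta$ is thus an automorphism of $e(\mathbb Q)$ in $N'$. The image of $d$ under it is generic, so it extends a member of $\mathcal A$. This image agrees with $d'$ on $e(B)\times e(\kappa)$. Hence $d'$ extends the same member of $\mathcal A$.
\end{proof}

\begin{proposition}\label{cube}
Suppose that $\kappa$ is measurable and $V=N[c]$, where $c$ is $N$-generic for $\mathbb Q=\Add(\kappa,\lambda)^N$. Then there is a cube of dimension $\lambda$ in which every $X\subseteq\kappa$ has a support belonging to $N$.
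\end{proposition}

\begin{proof}
Let $e:V\to M$ be the ultrapower by a normal measure. The ground model $N$ is a class of $V$. Let $N'$ be the class of elements of $M$ represented by functions $\kappa\to N$. Then $e\rest N:N\to N'$ is elementary, and $M=N'[e(c)]$ is an $e(\mathbb Q)$-generic extension of $N'$.

By the $\kappa^+$-c.c., the range of any function $\kappa\to N$ is covered by a set of size $\kappa$ in $N$. This gives (i) of Lemma~\ref{surgery}. Condition (ii) holds because ${}^\kappa M\subseteq M$ and $e(\mathbb Q)$ is $e(\kappa)$-closed in $N'$.

For $z\subseteq\lambda$ in $V$, let $c_z$ agree with $e(c)$ except that
\[
c_z(e(\alpha),\kappa)=1\iff\alpha\in z\qquad(\alpha<\lambda).
\]
By Lemma~\ref{surgery}, $c_z$ is $N'$-generic. If $p\subseteq c$ is a condition, then $\dom e(p)\subseteq e[\lambda]\times\kappa$, so $e(p)\subseteq c_z$. Therefore $e\rest N$ lifts to an elementary embedding $e_z:V\to N'[c_z]$ with $e_z(c)=c_z$. This embedding is definable in $V$, so
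\[
U_z=\{X\subseteq\kappa:\kappa\in e_z(X)\}
\]
is a normal measure. The set $A_\alpha=\{\delta<\kappa:c(\alpha,\delta)=1\}$ is in $U_z$ exactly when $\alpha\in z$.

Given $X\subseteq\kappa$, choose a nice name $\tau\in N$ for it. There is $B\in([\lambda]^{\le\kappa})^N$ such that the conditions occurring in $\tau$ have domain inside $B\times\kappa$. Then $e_z(X)=e(\tau)^{c_z}$ depends only on $c_z\rest(e(B)\times e(\kappa))$, and hence only on $z\cap B$. So $B$ is a support of $X$.
\end{proof}

\section{Gluing limits of normal measures}\label{glue}

Fix a cube of dimension $\lambda\ge\kappa$ and a normal measure $U$, with ultrapower $e:V\to M$. ``Almost all'' refers to $U$.

Call $T\subseteq e(\lambda)$ \emph{amenable} if $T\cap e(B)\in M$ for every $B\in[\lambda]^{\le\kappa}$. A \emph{trace} of $T$ on such a set $B$ is a function $t:\kappa\to\mathcal P(B)$ with $[t]_U=T\cap e(B)$. If $t$ and $t'$ are traces on $B$ and $B'$, where $B\subseteq B'$, then
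\begin{equation}\label{coh}
t'(\eta)\cap B=t(\eta)\quad\text{for almost all }\eta .
\end{equation}
For amenable $T$, define $W_T\subseteq\mathcal P(\kappa)$ by
\[
X\in W_T\iff\{\eta<\kappa:X\in U_{t(\eta)}\}\in U,
\]
where $t$ is a trace of $T$ on a support of $X$. This does not depend on the support or the trace: by \eqref{coh}, any two choices give the same answer as a trace on the union of the two supports.

\begin{lemma}\label{basic}
$W_T$ is a measure extending the club filter. Moreover:
\begin{enumerate}
\item If $e(\alpha)\in T$, then $A_\alpha\in W_T$.
\item If $I\in[\lambda]^\kappa$ and $\bigcap_{\alpha\in I}A_\alpha\in W_T$, then $e(I)\subseteq T$.
\item If $T\cap e(\kappa)=\kappa$, then $U\RK W_T$.
\end{enumerate}
\end{lemma}

\begin{proof}
Any $\kappa$ subsets of $\kappa$ have a common support $B$. Let $t$ be a trace on $B$. On these sets, $W_T$ agrees with the $U$-limit of the normal measures $U_{t(\eta)}$, and this limit is a measure extending the club filter. The first assertion follows.

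(1) If $t$ is a trace on a set containing $\alpha$, then $\alpha\in t(\eta)$ for almost all $\eta$.

(2) Take a trace $t$ on a support of the intersection that includes $I$. For almost all $\eta$, the measure $U_{t(\eta)}$ contains every $A_\alpha$ with $\alpha\in I$, which means that $I\subseteq t(\eta)$. Hence $e(I)\subseteq[t]_U\subseteq T$.

(3) Let $\pi(\delta)$ be the least $\alpha<\kappa$ with $\delta\notin A_\alpha$, or $0$ if there is none. If $t$ is a trace on a set including $\kappa$, then $t(\eta)\cap\kappa=\eta$ for almost all $\eta$. For such $\eta$, the function $\pi$ has constant value $\eta$ on the set $(\bigcap_{\alpha<\eta}A_\alpha)\setminus A_\eta\in U_{t(\eta)}$. So $\pi^{-1}[Y]\in W_T$ if and only if $Y\in U$.
\end{proof}

Clause (2), which is analogous to the thin covers of \cite{Ben}, will give the lower bounds on $\gal(W_T)$. For the upper bounds we use the two steps of Galvin's argument.

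\smallskip\noindent
(G1) \emph{Let $\mu$ be regular and $|E|=\mu$. Given fewer than $\mu$ functions on $E$, each with fewer than $\mu$ values, there is $\alpha^*\in E$ whose fibre under each of these functions has size $\mu$.}

Indeed, the union of all fibres of size $<\mu$ has size $<\mu$.

\smallskip\noindent
(G2) \emph{If $X_*$ and $X_i$, for $i<\kappa$, belong to a normal measure and $X_i\cap(i+1)=X_*\cap(i+1)$ for all $i$, then $\bigcap_{i<\kappa}X_i$ belongs to that measure.}

Indeed, $\bigcap_iX_i$ includes $X_*\cap\mathop{\triangle}_{i<\kappa}X_i$.

\begin{lemma}\label{criterion}
For $i\in\kappa\cup\{*\}$, let $X_i\in W_T$ have support $B_i$, let $t_i$ be a trace on $B_i$, and put $Y_i=\{\eta:X_i\in U_{t_i(\eta)}\}$. Assume the following.
\begin{enumerate}
\item[(a)] For all $i<\kappa$, $X_i\cap(i+1)=X_*\cap(i+1)$ and $Y_i\cap(i+1)=Y_*\cap(i+1)$.
\item[(b)] There is a trace $t$ on a set $B\supseteq\bigcup_{i<\kappa}B_i$ such that
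\[
\{\eta:(\forall i<\kappa)\ t(\eta)\cap B_i=t_i(\eta)\}\in U .
\]
\end{enumerate}
Then $\bigcap_{i<\kappa}X_i\in W_T$.
\end{lemma}

\begin{proof}
By \eqref{coh}, condition (b) persists when we pass to a trace on a larger set. So we may assume that $B$ supports both $X_*$ and $\bigcap_{i<\kappa}X_i$. By (G2) applied to $U$, we have $\bigcap_{i<\kappa}Y_i\in U$. Together with (b), this shows that for almost all $\eta$ the normal measure $U_{t(\eta)}$ contains $X_*$ and all the $X_i$. By (G2) applied to $U_{t(\eta)}$, it then contains $\bigcap_{i<\kappa}X_i$.
\end{proof}

\section{Successor cardinals}

By Proposition~\ref{cube}, the following implies Theorem~\ref{C}(a).

\begin{proposition}\label{successor}
Suppose that $\nu^{<\kappa}=\nu\ge\kappa$ and that there is a cube of dimension $\nu$. Then for every normal measure $U$ there is a measure $W$ extending the club filter with $U\RK W$ and $\gal(W)=\nu^+$.
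\end{proposition}

\begin{proof}
Use Section~\ref{glue} with this cube and $T=e[\nu]$. For $B\in[\nu]^{\le\kappa}$ we have $T\cap e(B)=e[B]\in M$, so $T$ is amenable. Let $W=W_T$. By Lemma~\ref{basic}, $W$ extends the club filter, $U\RK W$, and $A_\alpha\in W$ for all $\alpha<\nu$. If $I\in[\nu]^\kappa$, then $T\cap e(I)=e[I]\neq e(I)$, so $\bigcap_{\alpha\in I}A_\alpha\notin W$. Thus $\gal(W)>\nu$.

For the upper bound we first describe some traces. Let $\langle s_\eta:\eta<\kappa\rangle$ be a $\subseteq$-increasing continuous sequence in $[\nu]^{<\kappa}$ with union $B$. By normality it represents $\bigcup_{\eta<\kappa}e(s_\eta)=e[B]$. So it is a trace on $B$.

Now let $X_\alpha\in W$ for $\alpha<\nu^+$. Choose a support $B_\alpha$ of $X_\alpha$ of size $\kappa$ and a bijection $b_\alpha:\kappa\to B_\alpha$. Then $t_\alpha(\eta)=b_\alpha[\eta]$ is a trace on $B_\alpha$. Put $Y_\alpha=\{\eta:X_\alpha\in U_{t_\alpha(\eta)}\}$. Let $r_\alpha:\nu\to\kappa+1$ equal $b_\alpha^{-1}$ on $B_\alpha$ and take the value $\kappa$ elsewhere. For $s\in[\nu]^{<\kappa}$ and $i<\kappa$ define
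\[
\varphi_{s,i}(\alpha)=\bigl(r_\alpha\rest s,\ X_\alpha\cap(i+1),\ Y_\alpha\cap(i+1)\bigr).
\]
There are at most $\nu$ such functions, each with at most $\kappa$ values. Take $\alpha^*<\nu^+$ as in (G1). Recursively choose distinct $\alpha_i$, for $i<\kappa$, such that
\[
\varphi_{s_i,i}(\alpha_i)=\varphi_{s_i,i}(\alpha^*),\qquad\text{where}\quad s_i=b_{\alpha^*}[i]\cup\bigcup_{k<i}b_{\alpha_k}[i].
\]
We apply Lemma~\ref{criterion} to $X_{\alpha^*}$ and the $X_{\alpha_i}$. Condition (a) is immediate.

For (b), the sequence $t(\eta)=s_\eta$ is increasing and continuous, so it is a trace on $B=B_{\alpha^*}\cup\bigcup_iB_{\alpha_i}$. By \eqref{coh} and normality, almost all $\eta$ satisfy
\[
s_\eta\cap B_{\alpha^*}=b_{\alpha^*}[\eta]\qquad\text{and}\qquad s_\eta\cap B_{\alpha_i}=b_{\alpha_i}[\eta]\ \text{ for all }i<\eta .
\]
Fix such an $\eta$, and let $\eta\le i<\kappa$. The functions $r_{\alpha_i}$ and $r_{\alpha^*}$ agree on $s_i$, and $s_i\supseteq s_\eta\supseteq b_{\alpha^*}[\eta]$. Hence
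\[
s_\eta\cap B_{\alpha_i}=s_\eta\cap B_{\alpha^*}=b_{\alpha^*}[\eta]=b_{\alpha_i}[\eta].
\]
This proves (b). So $\bigcap_iX_{\alpha_i}\in W$, and $\Gal(\kappa,W,\nu^+)$ holds.
\end{proof}

\section{Weakly inaccessible cardinals and products}

Throughout this section, $V=N[c]$ is as in Theorem~\ref{C}. We fix a regular $\mu\in(\kappa,\lambda]$ and a set $S\subseteq S^\mu_\kappa\setminus\{\kappa\}$ in $N$ such that
\[
N\models\ \clubsuit(S)\ \text{ and }\ (\forall\rho<\mu)\ \rho^\kappa<\mu .
\]
In particular $\mu>\kappa^+$, and $\mu^\kappa=\mu$ in $N$.

The choice $T=e[\mu]$ makes the Galvin property fail at $\mu$. We will add points to this set at places indexed by $S$. This will restore the property at $\mu$ and keep the failures that occur away from $S$.

Let $\mathcal D$ be the family of nonempty members of $([\mu]^{\le\kappa})^N$. Call $\mathcal H\subseteq\mathcal D$ \emph{unbounded} if $\{\min D:D\in\mathcal H\}$ is unbounded in $\mu$. A \emph{$\gamma$-block sequence} is a sequence $\langle D_i:i<\kappa\rangle$ in $\mathcal D$ such that $\sup D_i<\min D_k$ for $i<k$, and $\sup_i\min D_i=\gamma$.

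\begin{lemma}\label{guess}
There are $\gamma$-block sequences $\langle D^\gamma_i:i<\kappa\rangle$, for $\gamma\in S$, with the following property in $V$. For all unbounded families $\mathcal H_\zeta\subseteq\mathcal D$, $\zeta<\kappa$, there is $\gamma\in S$ such that
\[
|\{i<\kappa:D_i^\gamma\in\mathcal H_\zeta\}|=\kappa\quad\text{for every }\zeta<\kappa .
\]
\end{lemma}

\begin{proof}
Work in $N$. Let $\langle L_\gamma:\gamma\in S\rangle$ witness $\clubsuit(S)$, and let $\langle\xi^\gamma_i:i<\kappa\rangle$ enumerate $L_\gamma$ increasingly. List all functions $\kappa\to\mathcal D$ as $\langle\sigma_\xi:\xi<\mu\rangle$, each of them $\mu$ times. Put $D^\gamma_i=\sigma_{\xi^\gamma_i}(i)$ if this defines a $\gamma$-block sequence. Otherwise put $D^\gamma_i=\{\xi^\gamma_i\}$. We first show that, in $N$,
\begin{itemize}
\item[$(\dagger)$] for all unbounded $\mathcal K_i\subseteq\mathcal D$, $i<\kappa$, there is $\gamma\in S$ with $D^\gamma_i\in\mathcal K_i$ for all $i$.
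\end{itemize}
By recursion, choose an unbounded $Z\subseteq\mu$ such that for all $\xi\in Z$ and $i<\kappa$,
\[
\sigma_\xi(i)\in\mathcal K_i,\qquad \sigma_\xi(i)\subseteq\xi,\qquad \min\sigma_\xi(i)>\sup(Z\cap\xi).
\]
This is possible because $\mu>\kappa$ is regular and each function is listed $\mu$ times. Any $\gamma\in S$ with $L_\gamma\subseteq Z$ is as required in $(\dagger)$.

Now let $p\in\Add(\kappa,\lambda)$ force that each $\dot{\mathcal H}_\zeta$, $\zeta<\kappa$, is an unbounded subfamily of $\mathcal D$. Call $q\le p$ \emph{$\zeta$-good} if there are an unbounded $\mathcal K_{\zeta,q}\subseteq\mathcal D$ and conditions $q_D\le q$, for $D\in\mathcal K_{\zeta,q}$, such that $q_D\Vdash D\in\dot{\mathcal H}_\zeta$ and the sets $\dom q_D\setminus\dom q$ are pairwise disjoint.

The $\zeta$-good conditions are dense below $p$. To see this, let $p'\le p$. Choose $\mu$ sets $D$ with distinct minima and conditions $q_D\le p'$ forcing $D\in\dot{\mathcal H}_\zeta$. By the $\Delta$-system lemma, $\mu$ of these conditions have domains forming a $\Delta$-system and agree on its root. Their common part is a $\zeta$-good extension of $p'$.

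If $q$ is $\zeta$-good, every extension of $q$ is compatible with all but fewer than $\kappa$ of the $q_D$. So for each $\mathcal J\in[\mathcal K_{\zeta,q}]^\kappa$ in $N$, density gives
\begin{equation}\label{hit}
q\Vdash|\mathcal J\cap\dot{\mathcal H}_\zeta|=\kappa .
\end{equation}

For each $\zeta$ choose a maximal antichain $\mathcal A_\zeta$ below $p$ consisting of $\zeta$-good conditions. It has size $\le\kappa$. List the pairs $(\zeta,q)$ with $q\in\mathcal A_\zeta$ as $\langle(\zeta_i,q_i):i<\kappa\rangle$, each pair $\kappa$ times. By $(\dagger)$ there is $\gamma\in S$ with $D^\gamma_i\in\mathcal K_{\zeta_i,q_i}$ for all $i$. By \eqref{hit}, each $q\in\mathcal A_\zeta$ forces that $\kappa$ of the sets $D^\gamma_i$ lie in $\dot{\mathcal H}_\zeta$. Hence $p$ forces this for every $\zeta$.
\end{proof}

\begin{proposition}\label{restore}
Take the cube of Proposition~\ref{cube}, and let $U$ be a normal measure. There is a measure $W$ extending the club filter, with $U\RK W$, such that:
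\begin{enumerate}
\item $A_\alpha\in W$ for all $\alpha<\mu$.
\item If $I\subseteq\mu$ has order type $\kappa$ and $\sup I\notin S$, then $\bigcap_{\alpha\in I}A_\alpha\notin W$.
\item $\Gal(\kappa,W,\mu)$ holds.
\end{enumerate}
\end{proposition}

\begin{proof}
Restrict the cube to dimension $\mu$ and use the notation of Section~\ref{glue}. For $\gamma\in S^\mu_\kappa$ let $J_\gamma$ be the interval $[\sup e[\gamma],e(\gamma))$. These intervals are pairwise disjoint, they increase with $\gamma$, and they are disjoint from $e[\mu]$. We will define
\[
T=e[\mu]\cup\bigcup_{\gamma\in S}T_\gamma,\qquad\text{where }T_\gamma\subseteq J_\gamma\text{ and }T_\gamma\in M .
\]

Every set of this form is amenable. Indeed, let $B\in[\mu]^{\le\kappa}$. Then $e(B)$ meets $J_\gamma$ only if $B\cap\gamma$ is unbounded in $\gamma$, and there are at most $\kappa$ such $\gamma$. So $T\cap e(B)$ is the union of $e[B]$ and at most $\kappa$ sets $T_\gamma\cap e(B)$. It belongs to $M$ because ${}^\kappa M\subseteq M$.

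\smallskip\noindent\emph{Construction of $T$.}
Fix a well-ordering of the functions $\kappa\to[\mu]^{\le\kappa}$. For $D\in[\mu]^{\le\kappa}$, let $t_D$ denote the first trace of $T$ on $D$. We define $T_\gamma$ by recursion on $\gamma\in S$. If $D$ is bounded in $\gamma$, then $T\cap e(D)$ depends only on the $T_{\gamma'}$ with $\gamma'<\gamma$. So $t_D$ is already determined at stage $\gamma$. Using the sequences of Lemma~\ref{guess}, put
\[
D^\gamma=\bigcup_{i<\kappa}D^\gamma_i,\qquad u_\gamma(\eta)=\bigcup_{i<\kappa}t_{D^\gamma_i}(\eta),\qquad T_\gamma=[u_\gamma]_U\cap J_\gamma .
\]
Since the blocks are disjoint,
\begin{equation}\label{exact}
u_\gamma(\eta)\cap D^\gamma_i=t_{D^\gamma_i}(\eta)\quad\text{for \emph{all} }\eta,i<\kappa .
\end{equation}

We claim that $u_\gamma$ is a trace of $T$ on $D^\gamma$. Let $x\in e(D^\gamma)$. If $x\in J_\gamma$, then $x\in T\Leftrightarrow x\in[u_\gamma]_U$ by definition. Otherwise $x\in e(D^\gamma\cap\beta)$ for some $\beta<\gamma$. The set $D^\gamma\cap\beta$ is covered by fewer than $\kappa$ blocks, so $x\in e(D^\gamma_i)$ for some $i<\kappa$. The same equivalence now follows from \eqref{exact}. This proves the claim.

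Let $W=W_T$. Since $\kappa\notin S$, we have $T\cap e(\kappa)=\kappa$. By Lemma~\ref{basic}, $W$ extends the club filter, $U\RK W$, and (1) holds.

\smallskip\noindent\emph{Proof of (2).}
The first $\kappa$ elements of $e(I)$ form the set $e[I]$. The next one lies in $J_{\sup I}$, which is disjoint from $T$. So $e(I)\not\subseteq T$, and Lemma~\ref{basic}(2) applies.

\smallskip\noindent\emph{Proof of (3).}
Let $X_\alpha\in W$ for $\alpha<\mu$. Choose a support $B_\alpha\in\mathcal D$ of $X_\alpha$ with $\alpha\in B_\alpha$. If $\cf\alpha=\kappa^+$, then $B_\alpha\cap\alpha$ is bounded in $\alpha$. By Fodor's lemma, one bound $\rho<\mu$ works for $\mu$ many $\alpha$. Since $(\rho^\kappa)^N<\mu$, there are $E\in[\mu]^\mu$ and a set $R$ with $B_\alpha\cap\alpha=R$ for all $\alpha\in E$.

For $\alpha\in E$ put $D_\alpha=B_\alpha\setminus\alpha$. Then $D_\alpha\in\mathcal D$ and $\min D_\alpha=\alpha$. The function
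\[
v_\alpha(\eta)=t_R(\eta)\cup t_{D_\alpha}(\eta)
\]
is a trace on $B_\alpha$. Let $Y_\alpha=\{\eta:X_\alpha\in U_{v_\alpha(\eta)}\}$. For $i<\kappa$ let $\varphi_i(\alpha)=(X_\alpha\cap(i+1),Y_\alpha\cap(i+1))$. By (G1) there is $\alpha^*\in E$ such that every family
\[
\mathcal H_i=\{D_\alpha:\alpha\in E,\ \varphi_i(\alpha)=\varphi_i(\alpha^*)\}
\]
is unbounded. Let $\gamma\in S$ be given by Lemma~\ref{guess} for these families. We can then choose distinct $\alpha_i\in E$, for $i<\kappa$, such that $\varphi_i(\alpha_i)=\varphi_i(\alpha^*)$ and $D_{\alpha_i}$ is one of the blocks $D^\gamma_k$.

We apply Lemma~\ref{criterion} to $X_{\alpha^*}$ and the $X_{\alpha_i}$, with the traces $v_\alpha$. Condition (a) holds by the choice of the $\alpha_i$. For (b), let $t$ be a trace on $R\cup D^\gamma$. By \eqref{coh} and the claim, almost all $\eta$ satisfy $t(\eta)\cap R=t_R(\eta)$ and $t(\eta)\cap D^\gamma=u_\gamma(\eta)$. For such $\eta$, equation \eqref{exact} gives $t(\eta)\cap B_{\alpha_i}=v_{\alpha_i}(\eta)$ for all $i<\kappa$. Hence $\bigcap_iX_{\alpha_i}\in W$.
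\end{proof}

Note that $\clubsuit(S)$ implies $\clubsuit(S\cap C)$ for every club $C\subseteq\mu$. To see this, thin out the unbounded set to be guessed so that $C$ separates its points.

\begin{proof}[Proof of Theorem~\ref{C}(b)]
The models $N$ and $V$ have the same cardinals and cofinalities, and the cardinals in $(\kappa,\mu)$ form a club in $\mu$. So we may apply Proposition~\ref{restore} with $S$ the set of cardinals in $(\kappa,\mu)$ of cofinality $\kappa$. The resulting measure has $\gal(W)\le\mu$.

Let $\nu\in[\kappa,\mu)$ be a cardinal. Every subset of $[\nu,\nu^+)$ of size $\kappa$ includes a set of order type $\kappa$. The supremum of that set lies in $(\nu,\nu^+)$, so it is not in $S$. Hence $\langle A_\alpha:\nu\le\alpha<\nu^+\rangle$ witnesses $\gal(W)>\nu^+$. Therefore $\gal(W)=\mu$.
\end{proof}

Recall that $X\subseteq\kappa^2$ belongs to $W_0\otimes W_1$ if $\{\xi:\{\eta:(\xi,\eta)\in X\}\in W_1\}\in W_0$. We regard this ultrafilter as a measure through a bijection of $\kappa^2$ with $\kappa$.

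\begin{proposition}\label{product}
Let $V=N[c]$ be as in Theorem~\ref{C}, with $\lambda\ge\kappa^{++}$. Suppose that in $N$ we have $2^\kappa=\kappa^+$, and $\clubsuit(S_0)$ and $\clubsuit(S_1)$ hold for disjoint $S_0,S_1\subseteq S^{\kappa^{++}}_\kappa$. Then there are measures $W_0,W_1$ with $\gal(W_0)=\gal(W_1)=\kappa^{++}<\gal(W_0\otimes W_1)$.
\end{proposition}

\begin{proof}
We may assume that $S_0$ and $S_1$ lie above $\kappa^+$. Let $W_l$ be given by Proposition~\ref{restore} for $\mu=\kappa^{++}$ and $S_l$, using the same cube for $l=0,1$. Then $\gal(W_l)\le\kappa^{++}$, and $\langle A_\alpha:\alpha<\kappa^+\rangle$ witnesses $\gal(W_l)>\kappa^+$.

The sets $A_\alpha\times A_\alpha$, for $\alpha<\kappa^{++}$, belong to $W_0\otimes W_1$. Let $I\subseteq\kappa^{++}$ have order type $\kappa$, and put $A=\bigcap_{\alpha\in I}A_\alpha$. For some $l$ we have $\sup I\notin S_l$, and then $A\notin W_l$. Hence $\bigcap_{\alpha\in I}(A_\alpha\times A_\alpha)=A\times A\notin W_0\otimes W_1$.
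\end{proof}

\section{The model}

It remains to make $\kappa$ measurable in a Cohen extension of a model that has the required guessing sequences. We follow Woodin's construction, using term forcing as in \cite{Cum92}. These techniques are known. We give the proof because we must keep track of $\clubsuit$.

We use the standard facts on Easton support iterations and lifted embeddings from \cite{Cum}, including the following three.
\begin{itemize}
\item If ${}^\kappa M\subseteq M$ and $g$ is $V$-generic for a $\kappa^+$-c.c.\ poset that belongs to $M$, then $M[g]$ is closed under $\kappa$-sequences in $V[g]$.
\item Suppose that every element of $M$ has the form $j(u)(a)$ with $|\dom u|\le\kappa$. If $g$ is $V$-generic for a $\kappa^+$-closed poset, then $j[g]$ generates an $M$-generic filter.
\item (Easton's lemma.) A $\kappa^+$-closed poset adds no $\kappa$-sequences over a $\kappa^+$-c.c.\ extension.
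\end{itemize}

\begin{proposition}\label{model}
Under the hypotheses of Theorem~\ref{B} there is a cofinality preserving extension $N[c]$ in which $\kappa$ is measurable, where $c$ is $N$-generic for $\Add(\kappa,\lambda)^N$ and $N$ satisfies the following.
\begin{enumerate}
\item For each cardinal $\rho\ge\kappa$, the powers $\rho^\kappa$ and $\rho^{<\kappa}$ have their GCH values.
\item If $\mu\in(\kappa,\lambda]$ is regular and $\rho^\kappa<\mu$ for all $\rho<\mu$, then $\clubsuit(S_0)$ and $\clubsuit(S_1)$ hold for two disjoint sets $S_0,S_1\subseteq S^\mu_\kappa$.
\end{enumerate}
\end{proposition}

\begin{proof}
Let $\Sigma={}^\kappa(\lambda+1)$, computed in the current universe. Call $j:V\to M$ \emph{suitable} if it has critical point $\kappa$, $j(\kappa)>\lambda$, ${}^\kappa M\subseteq M$, and
\begin{equation}\label{hull}
M=\{j(u)(a):u\text{ is a function on }V_\kappa,\ a\in\Sigma\}.
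\end{equation}
We may assume that the given $j$ is suitable. Indeed, any $\kappa$ members of $\Sigma$ are coded by a single one through G\"odel pairing. So the right side of \eqref{hull} is an elementary substructure of $M$ that is closed under $\kappa$-sequences. It includes $j[V]$, $\lambda+1$ and $\Sigma$, and we pass to its transitive collapse. Note that $|\Sigma|^M=\lambda$, by GCH and $\cf\lambda>\kappa$.

We will use the following observation twice, for a suitable $j$ under GCH.
\begin{itemize}
\item[$(*)$] Let $g$ be $V$-generic for a possibly trivial $\kappa^+$-c.c.\ poset that belongs to $M$. Let $\mathbb R$ be $\lambda^+$-closed in $M[g]$, and suppose that each subset of $\mathbb R$ in $M[g]$ has a name in $j(H(\kappa^+))$. Then $V[g]$ contains an $M[g]$-generic filter on $\mathbb R$.
\end{itemize}
To prove $(*)$, note that there are $\kappa^+$ functions $u:V_\kappa\to H(\kappa^+)$. For each $u$, intersect the dense open subsets of $\mathbb R$ of the form $(j(u)(a))^g$ with $a\in\Sigma$. This intersection is in $M[g]$ and is dense. The poset $\mathbb R$ is $\kappa^+$-closed in $V[g]$, so a descending sequence of length $\kappa^+$ meets all these intersections.

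\smallskip\noindent\emph{Step 1: guessing sequences.}
Force with the Easton support iteration of $\Add(\mu,1)$ over the regular $\mu\in(\kappa,\lambda]$. It is $\kappa^+$-closed, and it preserves cofinalities and GCH. Just before stage $\mu$, split $S^\mu_\kappa$ into two stationary sets. Stage $\mu$ forces $\diamondsuit$, and hence $\clubsuit$, on both. Later stages add no subsets of $\mu$. So (2) holds in the extension. The image of the generic under $j$ generates an $M$-generic filter, so $j$ lifts. No $\kappa$-sequences were added, so the lift is suitable.

Any forcing of size $\le\kappa$ preserves these instances of $\clubsuit$, because each unbounded subset of $\mu$ in the extension includes an unbounded set from the ground model.

\smallskip\noindent\emph{Step 2: a function representing $\lambda$.}
Force with Woodin's fast function forcing $\mathbb F$ (see \cite{Ham}), with Easton supports. A condition is a partial function $p$ from the inaccessibles below $\kappa$ to $\kappa$ such that $p[\alpha]\subseteq\alpha$ for $\alpha\in\dom p$, and $|\alpha\cap\dom p|<\alpha$ for every inaccessible $\alpha\le\kappa$. This forcing has size $\kappa$ and preserves cofinalities and GCH. Let $f$ be the generic function.

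Below $\{(\kappa,\lambda)\}$, the poset $j(\mathbb F)$ is the product of $\mathbb F$ and a poset that is $\lambda^+$-closed in $M$. By $(*)$ with trivial $g$, the second factor has an $M$-generic filter in the model of Step 1. The function $f$ is generic over that model, so the two are mutually generic over $M$. Thus $j$ lifts to a suitable embedding with $j(f)(\kappa)=\lambda$. Extend $f$ by the value $0$ to all of $\kappa$.

From now on, $V$ denotes this extension and $j:V\to M$ the lifted embedding. GCH and (2) hold in $V$.

\smallskip\noindent\emph{Step 3: the remaining forcing.}
Let $\mathbb P$ be the Easton support iteration of length $\kappa$ that forces with $\Add(\alpha,f(\alpha))$ at each inaccessible $\alpha$ closed under $f$. It is $\kappa$-c.c., has size $\kappa$, and preserves cofinalities and the inaccessibility of $\kappa$. Let $\dot{\mathbb Q}$ be a $\mathbb P$-name for $\Add(\kappa,\lambda)$. Let $\mathbb B$ be the Boolean completion of $\mathbb P$, so $|\mathbb B|=\kappa$.

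Let $\mathbb T$ be the poset of partial functions $\lambda\times\kappa\to\mathbb B$ of size $<\kappa$. Each $q\in\mathbb T$ determines a name $\dot q$ for a condition of $\dot{\mathbb Q}$ with the same domain, by $\|\dot q(x)=1\|=q(x)$. We have:
\begin{itemize}
\item[$(**)$] If $\dot D$ names a dense open subset of $\dot{\mathbb Q}$, then $\{q\in\mathbb T:\ \Vdash\dot q\in\dot D\}$ is dense in $\mathbb T$.
\end{itemize}
Indeed, given $q$, take a name $\dot r$ for an extension of $\dot q$ in $\dot D$. By the $\kappa$-c.c., its domain is forced to lie in a fixed set $y\in V$ of size $<\kappa$. Extend $\dot r$ by zeros to $y$. Then the function $x\mapsto\|\dot r(x)=1\|$ on $y$ is the required extension of $q$.

Let $j_0:V\to M_0$ be the ultrapower by the normal measure derived from $j$. Let $k:M_0\to M$ be the factor map, and put $\mathbb S=j_0(\mathbb T)$. In $V$, the poset $\mathbb S$ has two properties.

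First, any $\le\kappa$ pairwise compatible conditions have a common extension, namely their union. This holds because ${}^\kappa M_0\subseteq M_0$.

Second, let $\mu>\kappa$ be regular with $\rho^\kappa<\mu$ for all $\rho<\mu$. Then among any $\mu$ conditions there are $\mu$ pairwise compatible ones. To see this, represent the conditions by functions $\kappa\to\mathbb T$, viewed as partial functions $\kappa\times\lambda\times\kappa\to\mathbb B$ of size $\le\kappa$. Apply the $\Delta$-system lemma to their domains and stabilize the values on the root.

So $\mathbb S$ is $\kappa^+$-closed and $\kappa^{++}$-c.c., and it preserves cofinalities. It also preserves every $\clubsuit$-sequence $\langle L_\gamma\rangle$ as in (2). Indeed, let $s$ force that $\dot Z\subseteq\mu$ is unbounded. For $\mu$ many $\xi$ choose $s_\xi\le s$ forcing $\xi\in\dot Z$. Pass to a set $Z'\in[\mu]^\mu$ on which these conditions are pairwise compatible, and take $L_\gamma\subseteq Z'$. Then $\bigcup_{\xi\in L_\gamma}s_\xi$ is a condition forcing $L_\gamma\subseteq\dot Z$.

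Let $h\times(G*c)$ be $V$-generic for $\mathbb S\times(\mathbb P*\dot{\mathbb Q})$, and put $N=V[h][G]$. By Easton's lemma, $h$ adds no $\kappa$-sequences over $V[G]$ or over $V[G][c]$. In particular, $c$ is $N$-generic for $\Add(\kappa,\lambda)^N$, and regular cardinals $\le\kappa$ remain regular in $N[c]$. Larger regular cardinals remain regular because $\mathbb P*\dot{\mathbb Q}$ is $\kappa^+$-c.c.\ in $V[h]$.

Properties (1) and (2) hold in $V[h]$ by the above. They persist to $N$, by counting names and by the last remark of Step 1, since $\mathbb P$ is $\kappa$-c.c.\ of size $\kappa$.

\smallskip\noindent\emph{Step 4: $\kappa$ is measurable in $N[c]$.}
No ordinal in $(\kappa,\lambda]$ is closed under $j(f)$. So $j(\mathbb P)$ factors as $\mathbb P*\dot{\mathbb Q}*\dot{\mathbb R}$, where $\mathbb R$ is $\lambda^+$-closed and of size $j(\kappa)$ in $M[G][c]$. By $(*)$ there is an $M[G][c]$-generic $H\subseteq\mathbb R$ in $V[G][c]$. Put $G^*=G*c*H$, and lift $j$ to $j:V[G]\to M[G^*]$.

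We claim that $k[h]$ generates an $M$-generic filter on $j(\mathbb T)$. Let $\lambda_0=j_0(f)(\kappa)$ and $\Sigma_0=({}^\kappa(\lambda_0+1))^{M_0}$. Then $k(\Sigma_0)=\Sigma$ and $|\Sigma_0|^{M_0}<j_0(\kappa)$. Let $D=j(u)(a)\in M$ be dense open in $j(\mathbb T)$, with $u\in V$ and $a\in\Sigma$. In $M_0$, let $D_0$ be the intersection of those $j_0(u)(a')$, for $a'\in\Sigma_0$, that are dense open in $\mathbb S$. Since $\mathbb S$ is $j_0(\kappa)$-closed in $M_0$, the set $D_0$ is dense. If $s\in h\cap D_0$, then $k(s)\in k(D_0)\subseteq D$. This proves the claim.

Let $\Phi=\bigcup k[h]$, a function $j(\lambda)\times j(\kappa)\to j(\mathbb B)$. Put $d(x)=1$ if $\Phi(x)$ lies in the ultrafilter generated by $G^*$, and $d(x)=0$ otherwise. By $(**)$ applied in $M$, the function $d$ is $M[G^*]$-generic for $j(\mathbb Q)$. Change $d$ to $d'$ by setting
\[
d'(j(\alpha),\xi)=c(\alpha,\xi)\qquad(\alpha<\lambda,\ \xi<\kappa).
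\]

In $N[c]$, Lemma~\ref{surgery} applies to $j:V[G]\to M[G^*]$. Condition (i) follows from \eqref{hull}. Condition (ii) holds because every $\kappa$-sequence of ordinals in $N[c]$ lies in $V[G][c]$, and hence in $M[G][c]$. So $d'$ is $M[G^*]$-generic. It extends $j(p)$ for every condition $p\subseteq c$. Therefore $j$ lifts, in $N[c]$, to
\[
j:V[G][c]\to M[G^*][d'].
\]
The models $N[c]$ and $V[G][c]$ have the same subsets of $\kappa$ and the same $\kappa$-sequences of such subsets. So $\{X\subseteq\kappa:\kappa\in j(X)\}$ is a normal measure in $N[c]$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{B}]
Work in the model $N[c]$ of Proposition~\ref{model}. There $2^\kappa=(\lambda^\kappa)^N=\lambda$. The generic $c$ adds no sequences of length $<\kappa$. So for $\nu\ge\kappa$ we have $\nu^{<\kappa}=\nu$ if $\cf\nu\ge\kappa$, and $\nu^{<\kappa}=\nu^+$ otherwise. This gives (3)$\Leftrightarrow$(4). The implication (2)$\Rightarrow$(1) is trivial, and (1)$\Rightarrow$(3) is Theorem~\ref{A}.

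For (3)$\Rightarrow$(2), let $\mu$ be admissible. If $\mu$ is a successor cardinal, it satisfies (a) of Theorem~\ref{C}. Otherwise $\mu\le\lambda$ is weakly inaccessible, and it satisfies (b) by Proposition~\ref{model}. So every normal measure lies Rudin--Keisler below a measure $W$ that extends the club filter and has $\gal(W)=\mu$. By Proposition~\ref{cube} there are $2^\lambda$ normal measures. Each $W$ has at most $2^\kappa=\lambda$ measures Rudin--Keisler below it. Hence there are $2^\lambda=2^{2^\kappa}$ such $W$.

The last assertion of the theorem follows from Propositions~\ref{product} and~\ref{model}.
\end{proof}

We do not know whether the hypothesis $\clubsuit(S^\mu_\kappa)$ can be omitted from Theorem~\ref{C}(b).

\end{document}
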